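\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\title{\bf Natural Boundaries of Continued Fractions\\ with Monotone Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A continued fraction with partial numerators $a_nz^{\alpha_n}$ is meromorphic in the unit disc if the exponents $\alpha_n$ tend to infinity and the radii $|a_n|^{-1/\alpha_n}$ tend to one. Leighton conjectured that the unit circle is its natural boundary. Gonchar proved this for nondecreasing exponents and arbitrary radii. We prove it for nondecreasing radii and arbitrary exponents. We also treat nonincreasing radii that satisfy a Dini condition. No rate of convergence is assumed, and the arguments of the $a_n$ are unrestricted. The conjecture in full generality remains open.
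\end{abstract}

\section{Introduction}

Interlacing the positive integers with their squares gives the sequence $1,1,2,4,3,9,4,16,\ldots$. Consider the continued fraction with these exponents:
\begin{equation}\label{eq:intro}
1+\cfrac{a_1z}{1+\cfrac{a_2z}{1+\cfrac{a_3z^2}{1+\cfrac{a_4z^4}{1+\cfrac{a_5z^3}{1+\cdots}}}}}\,.
\end{equation}
If all $a_n$ equal $1$, then its fourth convergent is
\[
\frac{1+2z+z^2+z^3+z^4+2z^5}{1+z+z^2+z^4+z^5}.
\]
This has degree $5$, while the first four exponents add up to $8$. The shortfall in degree is what obstructs analytic continuation. After $2k$ steps, however, the shortfall has order $k^2$, and the sum of the exponents has order $k^3$. Coefficients of subexponential size can therefore outweigh it. Our aim is to recover the obstruction in this situation.

In general, fix positive integers $\alpha_n$ and nonzero complex numbers $a_n$, and set $t_n=a_nz^{\alpha_n}$. The associated \emph{C-fraction} is
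\begin{equation}\label{eq:C}
f(z)\,=\,1+\cfrac{t_1}{1+\cfrac{t_2}{1+\cdots}}\,.
\end{equation}
Every nonrational power series with constant term $1$ has a unique expansion of this form \cite{LS}. We call $r_n=|a_n|^{-1/\alpha_n}$ the $n$th \emph{radius}, because $|t_n|=1$ on the circle $|z|=r_n$. Throughout we assume
\begin{equation}\label{eq:standing}
\alpha_n\to\infty\qquad\text{and}\qquad r_n\to1 .
\end{equation}
Then \eqref{eq:C} converges to a meromorphic function in the unit disc.

\begin{conjecture}[Leighton]\label{conj}
The function $f$ has no meromorphic continuation to a neighborhood of any point of the unit circle.
\end{conjecture}

Early cases are due to Scott and Wall \cite{SW} and to Thron \cite{T}. Gonchar \cite{G} proved the conjecture for all nondecreasing sequences of exponents. Buslaev gave a second proof by means of Hankel determinants \cite{B1}, and he extended Gonchar's theorem to more general partial numerators \cite{B2,B3}.

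We move the monotonicity hypothesis from the exponents to the radii. Two quantities will be compared:
\[
s_n=\sum_{j\le n}\alpha_j\qquad\text{and}\qquad
D_n=\sum_{j<n}\min(\alpha_j,\alpha_{j+1})\,+\,\max_{j\le n}\alpha_j .
\]
Both are nondecreasing, and $D_n/n\to\infty$. We have $D_n\le s_n$. To see this, fix an index at which the maximum is attained, and bound each minimum by the member of its pair that is farther from that index.

\begin{definition}\label{def:regular}
A real sequence $\xi_n\to0$ is \emph{regular} if one of the following holds:
\begin{itemize}
\item[(a)] It is nondecreasing.
\item[(b)] It is nonincreasing, and there is a nondecreasing function $\omega:(0,1]\to[0,\infty)$ with $\int_0^1\omega(\tau)\,d\tau/\tau<\infty$ such that
\begin{equation}\label{eq:dini}
\xi_l-\xi_m\le\omega(\tau)\qquad\text{whenever } l\le m \text{ and } s_m\le(1+\tau)s_l .
\end{equation}
\end{itemize}
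In case (a) we set $\omega=0$, so that \eqref{eq:dini} holds in both cases.
\end{definition}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:standing}, and suppose that some regular sequence $(\xi_n)$ satisfies
\begin{equation}\label{eq:hyp}
\sum_{j\le n}\alpha_j\,|\log r_j-\xi_j|\,=\,O(D_n).
\end{equation}
Then the unit circle is the natural boundary of meromorphy of $f$.
\end{theorem}

In particular, Conjecture \ref{conj} holds for every sequence of exponents if the radii are nondecreasing. Gonchar's theorem is also a special case: there $D_n=s_n$, and one takes $\xi_n=0$. Theorem \ref{thm:main} does not settle the conjecture for all radii.

The proof occupies the next four sections. Section \ref{sec2} solves the three-term recurrence behind \eqref{eq:C}, first with initial data and then with boundary data. In Section \ref{sec3} we assume that $f$ continues across the circle. This yields a sequence of subharmonic functions, and Proposition \ref{prop:lower} shows that their maxima must outgrow $D_n$. Section \ref{sec4} contains the main step. For regular radii, a large value of one of these functions forces a value twice as large nearby. Iterating this leads to the upper bound in Proposition \ref{prop:upper}. In Section \ref{sec5} we compare the two bounds, give examples, and describe what is left open.

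Two classical devices enter. Bounding the growth of a matrix product from below by its value at the center of a disc is Herman's subharmonicity argument \cite{H}. The chain of doubling values is modeled on Domar's proof of the log-log theorem \cite{D}. In our chain the function changes along with the point.

\section{Continuants}\label{sec2}

The \emph{continuant} $K(i,j)$ is the sum of the products $\prod_{\nu\in S}t_\nu$, where $S$ runs over all subsets of $\{i,\ldots,j\}$ that contain no two consecutive integers. Thus $K(i,j)=1$ for $j<i$. Every continuant is a polynomial in $z$ with constant term $1$. For $i\le j$ we have
\begin{equation}\label{eq:K}
K(i,j)=K(i+1,j)+t_iK(i+2,j)=K(i,j-1)+t_jK(i,j-2).
\end{equation}
The $n$th convergent of \eqref{eq:C} is $K(1,n)/K(2,n)$.

Let $Y_1,Y_2,\ldots$ be holomorphic functions on a domain in $\mathbb C\setminus\{0\}$ that satisfy
\begin{equation}\label{eq:rec}
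Y_j=Y_{j+1}+t_jY_{j+2}\qquad (j\ge1).
\end{equation}
Induction on $k$, using \eqref{eq:K}, gives
\begin{equation}\label{eq:initial}
Y_{k+2}=(-1)^k\,\frac{K(1,k-1)\,Y_2-K(2,k-1)\,Y_1}{t_1t_2\cdots t_k}\qquad(k\ge1).
\end{equation}
We also need to express $Y_j$ by data on both sides of $j$.

\begin{lemma}\label{lem:green}
Let $0\le k<m$ and $k+2\le j\le m+2$. Then
\[
K(k+1,m)\,Y_j-K(j,m)\,Y_{k+1}
=(-1)^{m-j}K(k+1,j-3)\;t_{j-1}\cdots t_m\,(Y_{m+2}-Y_{m+1}).
\]
\end{lemma}

\begin{proof}
Write $X_j$ and $X_j'$ for the two sides, and put $X_{k+1}=X'_{k+1}=0$. By \eqref{eq:K}, both sequences satisfy \eqref{eq:rec} for $k+1\le j\le m$, and
\[
X_{m+2}-X_{m+1}=K(k+1,m)\,(Y_{m+2}-Y_{m+1})=X'_{m+2}-X'_{m+1}.
\]
Hence $X_j-X'_j$ takes a common value $c$ at $j=m+1$ and $j=m+2$. Running the recurrence backwards, we find $X_j-X'_j=c\,K(j,m)$. Since this vanishes for $j=k+1$, and $K(k+1,m)$ is a nonzero polynomial, the function $c$ is zero.
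\end{proof}

We now turn these identities into estimates. Fix $z_0$ with $|z_0|=1$, and write $z=z_0e^{\zeta}$ with $\zeta=x+iy$. The quantity
\[
\lambda_j(x)=\log|t_j|=\alpha_j(x-\log r_j)
\]
depends only on $x$. With $\lambda^\pm=\max(\pm\lambda,0)$, we set
\[
L(k,m)=\sum_{k<j\le m}\lambda_j^+\qquad\text{and}\qquad V(k,m)=\sum_{k<j\le m}\lambda_j^- .
\]
These are again functions of $x$. The size of our solution is measured by
\[
u_n=\log\max\bigl(1,|Y_{n+1}|,|Y_{n+2}|\bigr)\qquad(n\ge0).
\]
Each $u_n$ is nonnegative, continuous and subharmonic. From \eqref{eq:rec} we get $u_j\le u_{j-1}+\lambda_j^-+\log2$, and hence
\begin{equation}\label{eq:forward}
u_n\le u_l+V(l,n)+n\qquad(0\le l\le n).
\end{equation}

\begin{proposition}\label{prop:mean}
Let $0\le k\le l\le m$ with $k<m$. There is a function $\varphi(x,y)\ge0$, of period $2\pi$ in $y$, such that
\[
u_l\le\max\bigl(u_k,\;u_m-V(l,m)\bigr)+\varphi
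\qquad\text{and}\qquad
\frac1{2\pi}\int_{-\pi}^{\pi}\varphi\,dy\le L(k,m)+2m .
\]
\end{proposition}

\begin{proof}
Put $K=K(k+1,m)$ and $L=L(k,m)$. Let $j\in\{l+1,l+2\}$. Counting terms shows that $|K|$ and $|K(j,m)|$ are at most $2^me^{L}$.

Suppose $j\ge k+2$, and consider the right side in Lemma \ref{lem:green}. The continuant and the product $t_{j-1}\cdots t_m$ involve disjoint sets of indices in $\{k+1,\ldots,m\}$. The product includes all of $t_{l+1},\ldots,t_m$. So the right side has modulus at most $2^{m+1}e^{L-V(l,m)+u_m}$. It follows that
\[
|K|\,|Y_j|\le3\cdot2^m e^{L}\exp\max\bigl(u_k,\;u_m-V(l,m)\bigr).
\]
This inequality is also valid for $j=k+1$. Thus we may take
\[
\varphi=\log3+m\log2+L-\log|K|\,\ge\,0 .
\]
The polynomial $K$ equals $1$ at $z=0$. By Jensen's formula, the mean of $\log|K|$ over the circle $|z|=e^x$ is nonnegative. This gives the bound on the mean of $\varphi$.
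\end{proof}

\section{Crossing the Circle}\label{sec3}

Let $w_n=t_n/(1+t_{n+1}/(1+\cdots))$ be the $n$th tail of \eqref{eq:C}. Worpitzky's theorem \cite[\S10]{W} states that, on a set where $|t_j|\le1/4$ for all $j\ge n$, this tail converges uniformly and satisfies $|w_n|\le1/2$. By \eqref{eq:standing}, this applies on any disc $|z|\le r<1$ once $n$ is large. The relation $w_n=t_n/(1+w_{n+1})$ then shows that all tails are meromorphic in the unit disc and vanish at the origin.

In this section and the next, we suppose that $f$ continues meromorphically to a neighborhood of the point $z_0$ on the unit circle. Write $B_r$ for the closed disc $|\zeta|\le r$. Choose $0<\rho\le1/4$ and functions $g,h$, holomorphic near $B_{3\rho}$ and bounded by $1$ on $B_{3\rho}$, such that $f=h/g$. Let $(Y_j)$ be the solution of \eqref{eq:rec} with $Y_1=h$ and $Y_2=g$. Then $u_0=0$ on $B_{3\rho}$. By induction,
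\begin{equation}\label{eq:tail}
Y_j=(1+w_j)\,Y_{j+1}\qquad\text{for }x<0 .
\end{equation}
In particular, no $Y_j$ vanishes identically.

\begin{lemma}\label{lem:crude}
For every $\eta>0$ there is a constant $C_\eta$ such that $u_n\le C_\eta n$ at all points of $B_{3\rho}$ with $|x|\ge\eta$. Moreover, $\max_{B_{3\rho}}u_n=o(s_n)$.
\end{lemma}

\begin{proof}
For $x\le-\eta$ and large $j$, equation \eqref{eq:tail} gives $|Y_{j+1}|\le2|Y_j|$. For $x\ge\eta$ we have $\lambda_j(x)\ge\lambda_j(\eta)$, and this is positive for large $j$. So $V(0,n)$ is bounded there, and \eqref{eq:forward} applies. This proves the first claim. For $|x|\le\eta$, inequality \eqref{eq:forward} yields
\[
u_n\le\eta s_n+\sum_{j\le n}\alpha_j|\log r_j|+n=\eta s_n+o(s_n).
\]
Since $\eta$ is arbitrary and $n=o(s_n)$, the second claim follows.
\end{proof}

The quantity that we shall bound from both sides is
\[
M_n=\max_{k\le n}\,\max_{B_\rho}\,u_k .
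\]

\begin{proposition}\label{prop:lower}
We have $M_n/D_n\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:initial}, the function $Y_{k+2}$ is a sum of at most $2^k$ terms of the form $\pm g/\prod_{j\in T}t_j$ or $\pm h/\prod_{j\in T}t_j$. Each set $T\subseteq\{1,\ldots,k\}$ contains $k$, and it meets every pair $\{j,j+1\}$ with $j<k$. Therefore
\[
\sum_{j\in T}\alpha_j\ge\max\Bigl(\alpha_k,\;\frac12\sum_{j<k}\min(\alpha_j,\alpha_{j+1})\Bigr).
\]
Given $n$, we choose $k\le n$ so that the right side is at least $D_n/3$. Either $k=n$ or an index of the largest exponent among $\alpha_1,\ldots,\alpha_n$ has this property. On the half-plane $x\ge\rho/2$ we have $\lambda_j\ge\rho\alpha_j/4$ for all large $j$, and the remaining $\lambda_j$ are bounded below. Hence
\[
\log|Y_{k+2}|\le-\rho D_n/12+O(n)\qquad\text{on }B_\rho\cap\{x\ge\rho/2\}.
\]

Fix an interior point $\zeta_*$ of $B_\rho$ that has negative real part and is not a zero of any $Y_j$. By \eqref{eq:tail}, we have $|Y_{j+1}(\zeta_*)|\ge\frac23|Y_j(\zeta_*)|$ for large $j$. So $\log|Y_{k+2}(\zeta_*)|\ge-Cn$ for some constant $C$.

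Let $\mu$ be harmonic measure on $\partial B_\rho$ with respect to $\zeta_*$, and fix $0<\eta<\rho/2$. Subharmonicity of $\log|Y_{k+2}|$ and Lemma \ref{lem:crude} give
\[
-Cn\,\le\,-\mu\{x\ge\rho/2\}\,\frac{\rho D_n}{12}+\mu\{|x|<\eta\}\,M_n+O_\eta(n).
\]
Dividing by $D_n$ and using $n=o(D_n)$, we obtain
\[
\liminf_{n\to\infty}\frac{M_n}{D_n}\ge\frac{\rho\,\mu\{x\ge\rho/2\}}{12\,\mu\{|x|<\eta\}} .
\]
The right side tends to infinity as $\eta\to0$.
\end{proof}

Since $M_n=o(s_n)$ by Lemma \ref{lem:crude}, we draw a first conclusion.

\begin{corollary}\label{cor:small}
If $f$ continues meromorphically across a point of the unit circle, then $D_n=o(s_n)$. In particular, $\alpha_n=o(s_n)$.
\end{corollary}

\begin{example}\label{ex:squares}
For the exponents in \eqref{eq:intro} we have $s_{2k}=k(k+1)(k+2)/3$ and $D_{2k}=2k^2+k-2$ when $k\ge2$. Here Corollary \ref{cor:small} yields no contradiction. We need to improve the bound on $M_{2k}$ from $o(k^3)$ to $O(k^2)$. \hfill$\blacksquare$
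\end{example}

\section{Doubling}\label{sec4}

We start with a fact about subharmonic functions. If such a function is small on average to the left of a line, then it stays well below its maximum near that line.

\begin{lemma}\label{lem:chords}
Let $u$ be continuous and subharmonic near a closed disc with center $\zeta_0=x_0+iy_0$ and radius $\delta$. Suppose that $0\le u\le G$ on the disc, and that $\int u\,dy\le J$ along every vertical chord with $x\le x_0-\delta/100$. Then
\[
u(\zeta_0)\le\frac{100J}{\delta}+\frac G{16}.
\]
\end{lemma}

\begin{proof}
Set $a=\delta/100$. Let $\Omega$ be the right half of the disc with center $\zeta_0-2a$ and radius $\delta/2$. A disc of radius $a$ centered on the diameter of $\Omega$ lies in the given disc and in the half-plane $x\le x_0-a$. The mean value inequality gives $u\le 2aJ/(\pi a^2)\le J/a$ on that diameter. The harmonic measure of the semicircular part of $\partial\Omega$ at $\zeta_0$ equals $\frac4\pi\arctan(4a/\delta)$, which is less than $1/16$.
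\end{proof}

For the rest of this section we also assume the hypotheses of Theorem \ref{thm:main}. We write
\begin{equation}\label{eq:model}
\lambda_j(x)=\alpha_j(x-\xi_j)+e_j,\qquad\text{where } e_j=\alpha_j(\xi_j-\log r_j).
\end{equation}
Given $N$, let $N^*$ be the largest index with $s_{N^*}\le2s_N$. Corollary \ref{cor:small} implies $s_{N^*}/s_N\to2$. All error terms will be absorbed by
\[
E=E_N=\sum_{j\le N^*}|e_j|+2N^*+D_{N^*}.
\]
We have $E\to\infty$, and \eqref{eq:hyp} gives $E=O(D_{N^*})$. Finally, put
\[
\varepsilon=\varepsilon_N=\sup\bigl\{\,2u_k(\zeta)/s_k\;:\;k\ge1,\ \zeta\in B_{3\rho},\ u_k(\zeta)\ge E\,\bigr\},
\]
with $\varepsilon_N=1/N$ if this set is empty. Lemma \ref{lem:crude} shows that $\varepsilon_N\to0$.

For $0<\theta\le1/4$ we abbreviate $\psi(\theta)=3\sqrt\theta+\omega(2\sqrt\theta)$. This function is nondecreasing, and $\psi(\theta)/\theta$ is integrable near $0$. Hence the following hold for all large $N$:
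\begin{equation}\label{eq:large}
\begin{gathered}
\varepsilon\le\frac1{36},\qquad s_{N^*}\ge\frac74s_N,\\
\sum_{i\ge0}100\,\psi\bigl((2/3)^i\varepsilon\bigr)\le\frac\rho2,\qquad
\prod_{i\ge0}\Bigl(1+2\sqrt{(2/3)^i\varepsilon}\Bigr)\le\frac32 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:double}
Assume \eqref{eq:large}. Suppose that $s_n\le\frac32s_N$, that $\zeta_0\in B_{2\rho}$, and that
\[
u_n(\zeta_0)\ge H\ge12000\,E/\rho .
\]
Then there is an index $1\le l\le n$ for which $\theta=H/s_l$ is at most $\varepsilon$, and there are an index $n'$ and a point $\zeta'$ such that
\[
u_{n'}(\zeta')\ge2H,\qquad s_{n'}\le(1+2\sqrt\theta)\,s_l,\qquad
|\zeta'-\zeta_0|\le100\,\psi(\theta)+3000\,E/H .
\]
\end{lemma}

\begin{proof}
Let $x_0$ be the real part of $\zeta_0$. We first go back to the last index at which $u_j(\zeta_0)$ can grow appreciably. Let $l\le n$ be the largest index with $\xi_l>x_0$, and put $l=0$ if there is none. By \eqref{eq:model}, we have $V(l,n)\le\sum_{j\le n}|e_j|$ at $x_0$. Inequality \eqref{eq:forward} gives
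\begin{equation}\label{eq:half}
u_l(\zeta_0)\ge H-E\ge H/2\ge E .
\end{equation}
Hence $l\ge1$, and $\theta=H/s_l\le\varepsilon$.

Next, let $m>l$ be the smallest index with $s_m\ge(1+\sqrt\theta)s_l$. Since $(1+\sqrt\theta)s_l\le\frac74s_N$, we have $m\le N^*$. It follows that $\alpha_m\le E\le H=\theta s_l$, and so $s_m\le(1+2\sqrt\theta)s_l$.

Put $\delta=100\,\psi(\theta)+3000E/H$. Then $\delta\le\rho$, so the closed disc $\Delta$ with center $\zeta_0$ and radius $\delta$ lies in $B_{3\rho}$. It suffices to show that $u_l$ or $u_m$ reaches the value $2H$ on $\Delta$. Suppose instead that both are less than $2H$ there.

Consider a vertical chord of $\Delta$ with $x\le x_0-\delta/100$. Then $x<\xi_l-\psi(\theta)$, and \eqref{eq:dini} implies
\[
\xi_j-x\ge3\sqrt\theta\qquad\text{for } l\le j\le m .
\]
Using \eqref{eq:model}, we find that on this chord
\[
V(l,m)\ge3\sqrt\theta\,(s_m-s_l)-E\ge3H-E\ge2H>u_m .
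\]

Monotonicity now provides an index $0\le k<l$ such that
\begin{equation}\label{eq:onecrossing}
\xi_j\le x\ \text{ for } 1\le j\le k\qquad\text{and}\qquad\xi_j>x\ \text{ for } k<j\le m .
\end{equation}
Indeed, in case (a) of Definition \ref{def:regular} we let $k$ be the number of indices with $\xi_j\le x$, and in case (b) we take $k=0$. The first half of \eqref{eq:onecrossing}, together with \eqref{eq:forward}, gives $u_k\le E$ on the chord. The second half gives $L(k,m)+2m\le E$. By Proposition \ref{prop:mean}, we have $u_l\le E+\varphi$ on the chord, and therefore
\[
\int u_l\,dy\le2\delta E+2\pi E\le7E .
\]
We apply Lemma \ref{lem:chords} with $J=7E$ and $G=2H$. This yields
\[
u_l(\zeta_0)\le\frac{700E}\delta+\frac H8\le\frac{7H}{30}+\frac H8<\frac H2 ,
\]
which contradicts \eqref{eq:half}.
\end{proof}

\begin{proposition}\label{prop:upper}
For all large $N$ we have $M_N<12000\,E_N/\rho$. Hence $M_N=O(D_{N^*})$.
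\end{proposition}

\begin{proof}
Fix $N$ satisfying \eqref{eq:large}, and set $H_i=2^i\cdot12000E/\rho$. Suppose that $u_{n_0}(\zeta_0)\ge H_0$ for some $n_0\le N$ and $\zeta_0\in B_\rho$. We apply Lemma \ref{lem:double} repeatedly. Step $i$ starts from $(n_i,\zeta_i,H_i)$. It produces an index $l_i\le n_i$, the ratio $\theta_i=H_i/s_{l_i}\le\varepsilon$, and a pair $(n_{i+1},\zeta_{i+1})$ with $u_{n_{i+1}}(\zeta_{i+1})\ge H_{i+1}$.

We check that the process never stops. Suppose that steps $0,\ldots,p$ have been carried out. For $i<p$ we have
\[
s_{l_{i+1}}\le s_{n_{i+1}}\le(1+2\sqrt{\theta_i})\,s_{l_i}\le\tfrac43s_{l_i},
\]
and hence
\begin{equation}\label{eq:geometric}
\theta_{i+1}\ge\tfrac32\,\theta_i .
\end{equation}
Since $\theta_p\le\varepsilon$, this gives $\theta_i\le(2/3)^{p-i}\varepsilon$ for all $i\le p$. Now \eqref{eq:large} implies
\[
s_{n_{p+1}}\le s_N\prod_{i\le p}(1+2\sqrt{\theta_i})\le\tfrac32s_N
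\]
and
\[
|\zeta_{p+1}-\zeta_0|\le\sum_{i\le p}100\,\psi(\theta_i)+\sum_{i\le p}\frac{3000E}{H_i}\le\frac\rho2+\frac\rho2 .
\]
Thus $\zeta_{p+1}\in B_{2\rho}$, and step $p+1$ can be carried out.

We obtain an infinite sequence of positive numbers $\theta_i\le\varepsilon$ that satisfies \eqref{eq:geometric}. This is impossible.
\end{proof}

The steps of this chain are short for two different reasons. Their first summand is controlled by the end of the chain, where $\theta_i$ is largest. Their second summand is controlled by its beginning. This is why the proof uses only that $\varepsilon_N\to0$, and needs no rate.

\section{Leighton's Conjecture}\label{sec5}

We now compare the two bounds on $M_N$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are infinitely many $N$ with $D_{N^*}\le4D_N$. Otherwise, start from a large $N$ and apply the map $N\mapsto N^*$ a total of $i$ times. This multiplies $D_N$ by at least $4^i$ and $s_N$ by at most $2^i$, which for large $i$ contradicts $D_n\le s_n$.

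Suppose that $f$ continues meromorphically across a point of the unit circle. By Proposition \ref{prop:upper}, the ratio $M_N/D_N$ is bounded along those infinitely many $N$. By Proposition \ref{prop:lower}, it tends to infinity. This contradiction proves the theorem.
\end{proof}

The error term in \eqref{eq:hyp} means that only some of the radii matter. We call an index $j\ge2$ a \emph{peak} if $\alpha_j>\alpha_{j-1}$ and $\alpha_j>\alpha_{j+1}$.

\begin{corollary}\label{cor:peaks}
Conjecture \ref{conj} holds if the radii are nondecreasing along the sequence of peaks. In particular, it holds if either the exponents or the radii are nondecreasing.
\end{corollary}

\begin{proof}
If there are infinitely many peaks, set $\xi_j=\log r_p$, where $p$ is the first peak with $p\ge j$. Otherwise set $\xi_j=0$. This sequence is regular, and $\log r_j-\xi_j$ is bounded and vanishes at all but finitely many peaks. If $1<j<n$ is not a peak, then $\alpha_j$ equals $\min(\alpha_{j-1},\alpha_j)$ or $\min(\alpha_j,\alpha_{j+1})$. Hence the sum of $\alpha_j$ over all non-peaks $j\le n$ is at most $2D_n$. This verifies \eqref{eq:hyp}.
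\end{proof}

\begin{corollary}\label{cor:decreasing}
Conjecture \ref{conj} holds if the radii are nonincreasing and $s_n^{\kappa}\log r_n$ is nondecreasing for some $\kappa>0$.
\end{corollary}

\begin{proof}
Take $\xi_n=\log r_n\ge0$. If $l\le m$ and $s_m\le(1+\tau)s_l$, then
\[
\xi_l-\xi_m\le\xi_l\bigl(1-(1+\tau)^{-\kappa}\bigr)\le\kappa\,\xi_1\,\tau .
\]
So $(\xi_n)$ is regular, and the left side of \eqref{eq:hyp} is zero.
\end{proof}

\begin{example}
We return to the exponents in \eqref{eq:intro}. Fix a sign, and choose any complex numbers $a_n$ with
\[
|a_n|=\exp\Bigl(\pm\frac{\alpha_n}{\log\log(s_n+2)}\Bigr).
\]
For the plus sign the radii increase, and Corollary \ref{cor:peaks} applies. For the minus sign Corollary \ref{cor:decreasing} applies with a large $\kappa$. In both cases the unit circle is a natural boundary. Note that $\sum_{j\le2k}\bigl|\log|a_j|\bigr|$ has order $k^3/\log\log k$. This is far larger than $D_{2k}$, by Example \ref{ex:squares}. The conclusion persists for any exponents tending to infinity. It also persists if the double logarithm is replaced by a higher iterate, with the constant $2$ enlarged to keep that iterate positive. \hfill$\blacksquare$
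\end{example}

Two situations lie outside the scope of our method. The first is that the radii at the peaks oscillate. Then \eqref{eq:onecrossing} fails, and the constant term of a continuant no longer gives an adequate lower bound in Proposition \ref{prop:mean}. The second is that these radii decrease by abrupt jumps. Then \eqref{eq:dini} fails, and the steps of the chain need not be summable. A counterexample to Conjecture \ref{conj}, should one exist, must satisfy $D_n=o(s_n)$ and must violate \eqref{eq:hyp} for every regular sequence.

\begin{thebibliography}{99}

\bibitem{B1} V.~I. Buslaev, On Hankel determinants of functions given by their expansions in $P$-fractions, \emph{Ukrainian Math. J.} 62 (2010), 358--372.

\bibitem{B2} V.~I. Buslaev, An analog of Gonchar's theorem for the $m$-point version of Leighton's conjecture, \emph{Proc. Steklov Inst. Math.} 293 (2016), 127--139.

\bibitem{B3} V.~I. Buslaev, On singular points of meromorphic functions determined by continued fractions, \emph{Math. Notes} 103 (2018), 527--536.

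\bibitem{D} Y. Domar, On the existence of a largest subharmonic minorant of a given function, \emph{Ark. Mat.} 3 (1957), 429--440.

\bibitem{G} A.~A. Gonchar, Singular points of meromorphic functions defined by their expansion in a $C$-fraction, \emph{Sb. Math.} 197 (2006), 1405--1416.

\bibitem{H} M.~R. Herman, Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2, \emph{Comment. Math. Helv.} 58 (1983), 453--502.

\bibitem{LS} W. Leighton and W.~T. Scott, A general continued fraction expansion, \emph{Bull. Amer. Math. Soc.} 45 (1939), 596--605.

\bibitem{SW} W.~T. Scott and H.~S. Wall, Continued fraction expansions for arbitrary power series, \emph{Ann. of Math.} 41 (1940), 328--349.

\bibitem{T} W.~J. Thron, A class of meromorphic functions having the unit circle as a natural boundary, \emph{Duke Math. J.} 20 (1953), 195--198.

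\bibitem{W} H.~S. Wall, \emph{Analytic Theory of Continued Fractions}, Van Nostrand, New York, 1948.

\end{thebibliography}

\end{document}
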